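\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fav}{F_{\mathrm{av}}}
\newcommand{\Tmax}{T_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Averaging of strong magnetic nonlinear Schr\"odinger equations, one period at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawakami's averaging theorem for the three-dimensional nonlinear Schr\"odinger equation in a strong magnetic field. Over one period of the fast oscillation, the equation performs one Euler step for its time averaged model, and a discrete Gronwall inequality adds up the errors. The same argument treats the cubic and quintic equations in the energy space and all odd powers in $\Sigma^2$. In the energy space, the constants in the $L^2$ error estimate depend only on the time and the norm of the datum, except for the focusing quintic equation. There we show that such a dependence is false, and that a bound for the limit solution is enough.
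\end{abstract}

\section{Introduction}
\subsection{Derivation of the NLS-type models}

Write $\bfx=(x,z)\in\R^2\times\R$ and $x^\perp=(-x_2,x_1)$. Frank, M\'ehats and Sparber \cite{FMS} considered a nonlinear Schr\"odinger equation (NLS) with a constant magnetic field of strength $\ep^{-2}$ along the $z$-axis. After the transverse variable is rescaled by $\ep$, their equation reads
\begin{equation}\label{ep}
i\partial_t\psi^\ep=\ep^{-2}\cH\psi^\ep+\cH_z\psi^\ep+\lambda|\psi^\ep|^{2\sigma}\psi^\ep,\qquad \psi^\ep(0)=\psi_0, \tag{$\ep$-NLS}
\end{equation}
where $\sigma\in\N$, $\lambda=\pm1$, and
\[
\cH=\tfrac12\big(-i\nabla_x+\tfrac12x^\perp\big)^2,\qquad \cH_z=-\tfrac12\partial_z^2+V(z)
\]
with a real potential $V$. The eigenvalues of the Landau Hamiltonian $\cH$ are $\frac12,\frac32,\dots$, so $e^{2\pi i\cH}=-1$. The filtered function
\[
\phi^\ep(t):=e^{it\cH/\ep^2}\psi^\ep(t)
\]
therefore solves an equation whose nonlinearity is periodic in time, with period
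\[
h:=2\pi\ep^2 .
\]
Replacing this nonlinearity by its mean gives the limit model
\begin{equation}\label{lmt}
i\partial_t\phi=\cH_z\phi+\lambda\Fav(\phi),\qquad\phi(0)=\psi_0, \tag{L-NLS}
\end{equation}
\[
\Fav(u):=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\cH}\big(|e^{-i\theta\cH}u|^{2\sigma}e^{-i\theta\cH}u\big)\,d\theta .
\]
The problem is to prove that $\phi^\ep\to\phi$ as $\ep\to+0$. It is posed in the spaces
\[
\Sigma^k:=\{u\in H^k(\R^3):|\bfx|^ku\in L^2(\R^3)\},
\]
of which $\Sigma^1$ is the energy space.

\subsection{Previous results}

The first convergence result uses the fact that $\Sigma^2$ is an algebra.

\begin{theorem*}[{\cite[Theorem 1.1]{FMS}}]
Suppose that $V$ is smooth, with bounded derivatives of every order at least two. Let $\sigma\in\N$ and $\psi_0\in\Sigma^2$. On each compact interval where the $\Sigma^2$ solution $\phi$ exists, $\psi^\ep$ exists for small $\ep$, and $\|\phi^\ep-\phi\|_{L^\infty_tL^2}=O(\ep^2)$.
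\end{theorem*}

Its proof integrates by parts in time, as in \cite{BCM,MS}, and this costs two derivatives. Kawakami \cite[Theorem 1.4]{K1} proved convergence in the norm of the data: in $\Sigma^1$ for $\sigma=1,2$, with an $L^2$ error $O(\ep)$, and in $\Sigma^2$ for every $\sigma$. To pay for the integration by parts, he truncates the Hermite expansion of the datum and propagates two additional derivatives. The comparison is made in Strichartz--Sobolev spaces chosen separately for $\sigma=1$ and $\sigma=2$, using the $L^p$ theory of fractional powers of the harmonic oscillator. His later papers treat global approximation for small regular data \cite{K2} and the dynamics of the limit model \cite{K3}.

Our purpose is to reprove \cite[Theorem 1.4]{K1} without these steps. No result of \cite{K1} is assumed, so we also prove the well-posedness that the theorem needs. We do not revisit the results of that paper on global existence for fixed $\ep$, or on the limit model in $\Sigma^1$ with $\sigma=3,4$.

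\subsection{Main results}

As in \cite{K1}, we assume only that $V''\in L^\infty(\R)$. Throughout, we are in one of the two cases
\[
k=1,\ \ \sigma\in\{1,2\},\qquad\text{or}\qquad k=2,\ \ \sigma\in\N .
\]
Equations are understood in Duhamel's form. A solution of \eqref{ep} on $[0,T]$ is required to lie in $C([0,T],\Sigma^k)\cap L^{2\sigma}([0,T],L^\infty)$. The second condition is automatic for $k=2$.

\begin{thm}[The limit equation]\label{thm:wp}
For each $\psi_0\in\Sigma^k$, \eqref{lmt} has a unique maximal solution $\phi\in C([0,\Tmax),\Sigma^k)$. If $k=1$, and $\sigma=1$ or $\lambda=+1$, then $\Tmax=\infty$ and
\[
\|\phi\|_{L^\infty([0,T],\Sigma^1)}\le C(\|\psi_0\|_{\Sigma^1},T)\qquad\text{for all }T>0 .
\]
\end{thm}

\begin{thm}[Strong magnetic confinement limit]\label{thm:main}
Let $\psi_0\in\Sigma^k$, $0<T<\Tmax$, and $R\ge\|\phi\|_{L^\infty([0,T],\Sigma^k)}$.
\begin{enumerate}
\item[\rm(i)] For all sufficiently small $\ep>0$, \eqref{ep} has a unique solution $\psi^\ep$ on $[0,T]$. It satisfies
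\begin{gather}
\lim_{\ep\to+0}\|e^{it\cH/\ep^2}\psi^\ep-\phi\|_{L^\infty([0,T],\Sigma^k)}=0,\label{conv}\\
\|e^{it\cH/\ep^2}\psi^\ep-\phi\|_{L^\infty([0,T],L^2)}\le C\ep^k,\qquad C=C(R,T).\label{rate}
\end{gather}
\item[\rm(ii)] If $k=1$, there is $\ep_0=\ep_0(R,T)>0$ such that $\psi^\ep$ exists on $[0,T]$ and \eqref{rate} holds for every $\ep\in(0,\ep_0]$. If in addition $\sigma=1$ or $\lambda=+1$, then $\ep_0$ and $C$ can be chosen to depend only on $\|\psi_0\|_{\Sigma^1}$ and $T$.
\end{enumerate}
\end{thm}

This contains every assertion of \cite[Theorem 1.4]{K1} but one. There the constants are said to depend only on $\|\psi_0\|_{\Sigma^1}$ and $T$ in the focusing quintic case as well. That assertion has to be corrected.

\begin{prop}\label{prop:ex}
Let $k=1$, $\sigma=2$, $\lambda=-1$ and $V=0$. There is $A>0$ with the following property. For every $\ep_*\in(0,1]$ there are $\ep\in(0,\ep_*)$ and $\psi_0$ such that $\|\psi_0\|_{\Sigma^1}=A$ and $\Tmax>1$, but \eqref{ep} has no solution on $[0,1]$.
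\end{prop}

The proof of Theorem \ref{thm:main}(i) looks at $\phi^\ep$ at the times $nh$. Over one period the nonlinearity carries a factor $\ep^2$, so even the energy-critical quintic problem is solved by a contraction, for data in any fixed ball. The first Picard iterate is an Euler step for \eqref{lmt}, up to replacing $\lambda\Fav$ by a nearby Lipschitz map. Continuity of that map then gives \eqref{conv}, and its modulus of continuity in $L^2$ gives \eqref{rate}. The solution is never regularized, and the nonlinearity is never differentiated in time.

Part (ii) needs one more estimate, because the speed in \eqref{conv} depends on the profile of $\psi_0$. The iteration in \cite[Section 5]{K1} relies on \eqref{conv} to keep $\psi^\ep$ bounded, and we do not see how it would give a uniform $\ep_0$.

Several ingredients are borrowed. Viewing the period map as a numerical scheme is the idea behind stroboscopic averaging and multi-revolution methods \cite{CCMM,CMMV}. The norm $L^4_tL^\infty_\bfx$ is familiar from the quintic NLS on $\R^3$ \cite{CKSTT,KV}, and we reach it through the norm $L^3_tL^6_xL^2_z$ used in \cite{K1}. The bootstrap for part (ii) adapts the $L^\infty$ bootstrap of \cite{FMS}. Its linear estimate handles the periodic singularities of the propagator in the spirit of \cite{ACD}.

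\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} collects the estimates and conservation laws. Section \ref{sec:ep} solves \eqref{ep} over one period, and Section \ref{sec:lmt} proves Theorem \ref{thm:wp}. Theorem \ref{thm:main} is proved in Section \ref{sec:lim}. Its part (i) uses only the estimates of Section \ref{sec:basic} and Lemma \ref{lem:step}. The Appendix proves Proposition \ref{prop:ex} and is not used elsewhere.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\nabla$ for the full gradient. In $L^6_xL^2_z$ the $z$-norm is taken first. The dual of $\Sigma^1$ is $\Sigma^{-1}$, and the pairing $\langle\cdot,\cdot\rangle$ is linear in its first entry. Constants may depend on $V$ and $\sigma$, and on the parameters displayed as subscripts. They never depend on $\ep\in[0,1]$. Put
\begin{gather*}
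X:=\Sigma^k,\qquad Z:=C([0,2\pi],X)\cap L^{2\sigma}([0,2\pi],L^\infty),\qquad f(u):=\lambda|u|^{2\sigma}u,\\
S(t):=e^{-it\cH_z},\qquad W_\ep(\theta):=e^{-i\theta\cH}S(\ep^2\theta).
\end{gather*}
The letter $Y$ stands for either $L^2$ or $X$.

\subsection{Basic estimates}\label{sec:basic}

We first recall the standard facts about the two linear flows. Let $p=-i\nabla_x+\frac12x^\perp$ and $\tilde p=-i\nabla_x-\frac12x^\perp$. The six operators
\[
\cD:=\{p_1+ip_2,\ p_1-ip_2,\ \tilde p_1,\ \tilde p_2,\ z,\ \partial_z\}
\]
have the same span as the three coordinates and the three partial derivatives. Since $[p_1,p_2]=-i$ and $[p_j,\tilde p_l]=0$, each $D\in\cD$ satisfies
\begin{equation}\label{comm}
[\cH,D]=\kappa D,\qquad De^{-i\theta\cH}=e^{i\kappa\theta}e^{-i\theta\cH}D
\end{equation}
for some $\kappa\in\{0,\pm1\}$. Hence $e^{-i\theta\cH}$ is a bounded, strongly continuous group on $\Sigma^1$ and $\Sigma^2$. Its explicit kernel \cite{AHS} gives
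\begin{equation}\label{dispx}
\|e^{-i\theta\cH}\|_{L^1(\R^2)\to L^\infty(\R^2)}\lesssim|\sin(\theta/2)|^{-1}.
\end{equation}

Split $V=V_1+V_2$, where $V_1$ is the convolution of $V$ with an even, compactly supported mollifier. All derivatives of $V_1$ of order at least two are bounded, and $V_2\in W^{2,\infty}$ by Taylor's formula. For a potential such as $V_1$, the Schr\"odinger group is strongly continuous on $\Sigma^2$ (see \cite{Fu79,Fu80} and \cite[Lemma 3.2]{FMS}), hence on $\Sigma^1$ by interpolation. Multiplication by $V_2$ is bounded on both spaces. So $S(t)$ is a strongly continuous group on $\Sigma^1$ and $\Sigma^2$, and likewise on the corresponding spaces of functions of $z$ alone. Moreover,
\begin{equation}\label{holder}
\|S(t)u-u\|_2\lesssim|t|^{k/2}\|u\|_{\Sigma^k},\qquad|t|\le2\pi .
\end{equation}
For $k=2$ this holds because $\cH_z$ maps $\Sigma^2$ to $L^2$. For $k=1$, use that $\cH_z$ maps $\Sigma^1$ to $\Sigma^{-1}$, together with $\|S(t)u-u\|_2^2=2\Re\langle u-S(t)u,u\rangle$.

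\begin{lemma}\label{lem:lin}
For $0\le\ep\le1$ we have $\|W_\ep(\cdot)u\|_Z\lesssim\|u\|_X$.
\end{lemma}

\begin{proof}
For $k=2$ this follows from $\Sigma^2\subset L^\infty$. Let $k=1$. We start from Morrey's pointwise inequality \cite[Lemma 7.16]{GT}: for $r>0$,
\[
|w(\bfx)|\lesssim r^{-3}\int_{|\bfy|<r}|w(\bfx+\bfy)|\,d\bfy+\int_{|\bfy|<r}\frac{|\nabla w(\bfx+\bfy)|}{|\bfy|^2}\,d\bfy .
\]
We have $\||\bfx|^{-2}\|_{L^2_z}=c|x|^{-3/2}$, and this function has norm $c'r^{1/6}$ in $L^{6/5}(|x|<r)$. Thus $\|w\|_\infty\lesssim r^{-1/2}\|w\|_6+r^{1/6}\|\nabla w\|_{L^6_xL^2_z}$. Optimizing in $r$ gives
\begin{equation}\label{GN}
\|w\|_\infty^4\lesssim\|w\|_6\,\|\nabla w\|_{L^6_xL^2_z}^3 .
\end{equation}

Take $w=W_\ep(\theta)u$. Then $\|w\|_6\lesssim\|u\|_{\Sigma^1}$ by Sobolev's inequality. By \eqref{comm} and the bounds for $S$ on functions of $z$, we have, pointwise in $(\theta,x)$,
\[
\|\nabla w\|_{L^2_z}\lesssim\sum_{D\in\cD}\|e^{-i\theta\cH}Du\|_{L^2_z}.
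\]
The bound \eqref{dispx} yields the usual two-dimensional Strichartz estimate
\[
\|e^{-i\theta\cH}v\|_{L^3([0,2\pi],L^6(\R^2))}\lesssim\|v\|_{L^2(\R^2)}
\]
by the $TT^*$ argument (see \cite[Chapter 2]{Caz}). Minkowski's inequality in $z$ now gives $\|\nabla w\|_{L^3_\theta L^6_xL^2_z}\lesssim\|u\|_{\Sigma^1}$. Integrating \eqref{GN} in $\theta$ bounds $w$ in $L^4_\theta L^\infty$, which suffices since $2\sigma\le4$.
\end{proof}

For the nonlinearity we use the product inequality
\begin{equation}\label{prod}
\|w_1\cdots w_m\|_{\Sigma^k}\lesssim_m\sum_j\|w_j\|_{\Sigma^k}\prod_{l\ne j}\|w_l\|_\infty .
\end{equation}
It follows from the Leibniz rule and, for $k=2$, from $\|\nabla w\|_4^2\lesssim\|w\|_\infty\|w\|_{H^2}$. Now $f(w)-f(\tilde w)$ is a sum of products of $2\sigma+1$ factors, one of which is $w-\tilde w$ or its conjugate. So H\"older's inequality in $\theta$ gives, for $w,\tilde w$ in the ball of radius $\rho$ of $Z$,
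\begin{align}
\|f(w)-f(\tilde w)\|_{L^1_\theta X}&\lesssim_\rho\|w-\tilde w\|_Z,\label{lipX}\\
\|f(w)-f(\tilde w)\|_{L^1_\theta L^2}&\lesssim_\rho\|w-\tilde w\|_{L^\infty_\theta L^2}.\label{lip2}
\end{align}

Define
\[
F_\ep(u):=\frac1{2\pi}\int_0^{2\pi}W_\ep(-\theta)f\big(W_\ep(\theta)u\big)\,d\theta,\qquad\text{so that }F_0=\lambda\Fav .
\]

\begin{lemma}\label{lem:F}
The map $(\ep,u)\mapsto F_\ep(u)$ is continuous from $[0,1]\times X$ to $X$. If $\|u\|_X,\|v\|_X\le\rho$, then
\begin{equation}\label{Fest}
\|F_\ep(u)-F_\ep(v)\|_Y\lesssim_\rho\|u-v\|_Y,\qquad\|F_\ep(u)-F_0(u)\|_2\lesssim_\rho\ep^k .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:lin}, \eqref{lipX} and \eqref{lip2}. For $u\in\Sigma^2$, the integrand defining $F_\ep(u)$ is continuous in $(\ep,\theta)$ with values in the algebra $\Sigma^2$, so $F_\ep(u)$ is continuous in $\ep$. Density and the first bound give the joint continuity on $[0,1]\times X$.

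The integrand of $F_\ep(u)-F_0(u)$ is
\[
W_\ep(-\theta)\big[f(W_\ep(\theta)u)-f(W_0(\theta)u)\big]+\big(S(-\ep^2\theta)-1\big)W_0(-\theta)f(W_0(\theta)u).
\]
By \eqref{holder}, both terms are $O_\rho(\ep^k)$ in $L^1_\theta L^2$. Here we use \eqref{lip2} for the first term, and \eqref{lipX} with $\tilde w=0$ for the second.
\end{proof}

\subsection{Conservation}

In this subsection $k=1$. Let $\cH_0=-\frac12\Delta_x+\frac18|x|^2$ and
\begin{gather*}
M[u]:=\|u\|_2^2,\qquad K[u]:=\langle\cH_0u,u\rangle,\qquad E[u]:=\langle\cH_zu,u\rangle+P[u],\\
P[u]:=\frac{\lambda}{2\pi(\sigma+1)}\int_0^{2\pi}\|e^{-i\theta\cH}u\|_{2\sigma+2}^{2\sigma+2}\,d\theta .
\end{gather*}
The following laws are known \cite{FMS,K1,K3}. We derive them from the symmetries of $P$, directly in $\Sigma^1$.

\begin{lemma}\label{lem:cons}
A solution $\phi\in C([0,T],\Sigma^1)$ of \eqref{lmt} conserves $M$, $K$ and $E$. It also satisfies $\frac d{dt}\|z\phi\|_2^2\le2\|z\phi\|_2\|\partial_z\phi\|_2$.
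\end{lemma}

\begin{proof}
Put $G=F_0(\phi)\in C([0,T],\Sigma^1)$. The function $S(-t)\phi(t)$ is $C^1$ in $\Sigma^1$. For $B\in\{1,\cH_0,\cH_z\}$ the form of $B$ is invariant under $S$, so
\begin{equation}\label{forms}
\tfrac d{dt}\langle B\phi,\phi\rangle=2\Im\langle G,B\phi\rangle .
\end{equation}
The derivative of $P$ at $u$ is $2\Re\langle F_0(u),\cdot\rangle$, and $F_0$ is continuous on $\Sigma^1$. Hence $\frac d{ds}P[u(s)]=2\Re\langle F_0(u),u'\rangle$ along every curve in $C\Sigma^1\cap C^1\Sigma^{-1}$.

The functional $P$ is invariant under $e^{-is}$, under $e^{-is\cH}$, and under rotations in $x$. It is therefore invariant under $e^{-is\cH_0}$, which is $e^{-is\cH}$ composed with a rotation. Differentiating $P[e^{-isB}\phi]$ at $s=0$ shows that \eqref{forms} vanishes for $B=1$ and $B=\cH_0$. Along the solution, $\frac d{dt}P[\phi]=-2\Im\langle G,\cH_z\phi\rangle$, which cancels \eqref{forms} for $B=\cH_z$.

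Finally, $(i\partial_t-\cH_z)(z\phi)=\partial_z\phi+zG$, and $\langle zG,z\phi\rangle$ is real. This gives the last assertion.
\end{proof}

\section{Well-posedness of (\ref{ep}) over one period}\label{sec:ep}

Solutions of \eqref{ep} are unique on any interval. Indeed, two solutions with the same datum satisfy
\[
\|\psi(t)-\tilde\psi(t)\|_2\lesssim\int_0^t\big(\|\psi\|_\infty^{2\sigma}+\|\tilde\psi\|_\infty^{2\sigma}\big)\|\psi-\tilde\psi\|_2\,ds,
\]
and Gronwall's lemma applies. Existence is needed only for the time $h=2\pi\ep^2$.

\begin{lemma}\label{lem:step}
For each $\rho>0$ there is $\ep_\rho\in(0,1]$ such that, for $0<\ep\le\ep_\rho$ and $\|u\|_X\le\rho$, \eqref{ep} has a solution $\psi$ on $[0,h]$ with $\psi(0)=u$. It satisfies
\begin{gather}
\|f(\psi)\|_{L^1([0,h],X)}\lesssim_\rho h,\label{step1}\\
\big\|S(-h)e^{ih\cH/\ep^2}\psi(h)-u+ihF_\ep(u)\big\|_X\lesssim_\rho h^2 .\label{step2}
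\end{gather}
\end{lemma}

\begin{proof}
For $w(\theta)=\psi(\ep^2\theta)$, Duhamel's formula reads
\begin{equation}\label{duh}
w(\theta)=W_\ep(\theta)\Big[u-i\ep^2\int_0^\theta W_\ep(-s)f(w(s))\,ds\Big].
\end{equation}
Lemma \ref{lem:lin} and Minkowski's inequality give $\|W_\ep(\theta)\int_0^\theta g(s)\,ds\|_Z\lesssim\|g\|_{L^1X}$. By \eqref{lipX}, the right side of \eqref{duh} is therefore a contraction on the closed unit ball of $Z$ centered at $W_\ep(\cdot)u$, once $\ep$ is small in terms of $\rho$. Its fixed point satisfies
\[
\|f(w)\|_{L^1_\theta X}\lesssim_\rho1,\qquad\|w-W_\ep(\cdot)u\|_Z\lesssim_\rho\ep^2 .
\]
The first bound is \eqref{step1}. By the second bound and \eqref{lipX}, replacing $w(s)$ by $W_\ep(s)u$ changes the bracket in \eqref{duh} by $O_\rho(\ep^4)$ in $X$. At $\theta=2\pi$ this is \eqref{step2}.
\end{proof}

\section{Well-posedness of (\ref{lmt})}\label{sec:lmt}

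\begin{proof}[Proof of Theorem \ref{thm:wp}]
By Lemma \ref{lem:F}, $F_0$ is Lipschitz on bounded subsets of $X$. Picard iteration gives a unique maximal solution, which continues as long as its $X$-norm stays bounded.

Let $k=1$. Lemma \ref{lem:cons} controls $\|\phi\|_2$, $\|\nabla_x\phi\|_2$ and $\|x\phi\|_2$. If $\lambda=+1$, then $P\ge0$. If $\sigma=1$, we use
\[
\|w\|_4^4\lesssim\|\nabla_xw\|_2^2\,\sup_z\|w\|_{L^2_x}^2\lesssim\|\nabla_xw\|_2^2\,\|w\|_2\|\partial_zw\|_2
\]
with $w=e^{-i\theta\cH}\phi$, and get $|P[\phi]|\lesssim K[\phi]M[\phi]^{1/2}\|\partial_z\phi\|_2$. In both cases, conservation of $E$ and the bound $|V|\lesssim1+z^2$ imply
\[
\|\partial_z\phi\|_2^2\le C(\|\psi_0\|_{\Sigma^1})\big(1+\|z\phi\|_2^2\big).
\]
The last assertion of Lemma \ref{lem:cons} and Gronwall's lemma now bound $\|z\phi\|_2$, and then $\|\partial_z\phi\|_2$, in terms of $\|\psi_0\|_{\Sigma^1}$ and $T$.
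\end{proof}

\section{Strong magnetic confinement limit}\label{sec:lim}

Fix $\phi$, $T$ and $R$ as in Theorem \ref{thm:main}. Put $t_n=nh$ and, whenever it is defined,
\[
u_n:=\phi^\ep(t_n)=(-1)^n\psi^\ep(t_n).
\]

\subsection{Proof of Theorem \ref{thm:main}(i)}

The error committed in one Euler step, per unit time, is measured by
\[
\delta_Y(\ep):=\sup\big\{\|S(-t)F_\ep(\phi(t))-S(-s)F_0(\phi(s))\|_Y:\ s,t\in[0,T],\ |s-t|\le h\big\}.
\]
By Lemma \ref{lem:F}, the map $(\ep,t)\mapsto S(-t)F_\ep(\phi(t))$ is continuous from the compact set $[0,1]\times[0,T]$ to $X$. It is thus uniformly continuous, and
\begin{equation}\label{deltaX}
\delta_X(\ep)\to0\qquad\text{as }\ep\to+0 .
\end{equation}
For $|s-t|\le h$, Duhamel's formula and \eqref{holder} give $\|\phi(t)-\phi(s)\|_2\lesssim_R\ep^k$. By \eqref{Fest} and \eqref{holder}, each of
\[
F_\ep(\phi(t))-F_0(\phi(t)),\qquad F_0(\phi(t))-F_0(\phi(s)),\qquad\big(S(t-s)-1\big)F_0(\phi(s))
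\]
is then $O_R(\ep^k)$ in $L^2$. Hence
\begin{equation}\label{delta2}
\delta_{L^2}(\ep)\lesssim_R\ep^k .
\end{equation}

\begin{prop}\label{prop:sum}
Let $\rho\ge R$, $0<\ep\le\ep_\rho$ and $t_n\le T$. Suppose that $\psi^\ep$ exists on $[0,t_n]$, with $\|u_j\|_X\le\rho$ for $0\le j\le n$. Then $\psi^\ep$ extends to $[0,t_{n+1}]$, and on $I=[0,\min\{t_{n+1},T\}]$ we have
\begin{equation}\label{sum}
\|\phi^\ep-\phi\|_{L^\infty(I,Y)}\lesssim_{\rho,T}h+\delta_Y(\ep),\qquad\|f(\psi^\ep)\|_{L^1(I,X)}\lesssim_{\rho,T}1 .
\end{equation}
\end{prop}

\begin{proof}
Since $f$ is odd, $(-1)^j\psi^\ep(t_j+\cdot)$ is the solution with datum $u_j$. We apply Lemma \ref{lem:step} to $u_0,\dots,u_n$. This gives the extension and the second bound, and also
\[
S(-t_{j+1})u_{j+1}=S(-t_j)u_j-ihS(-t_j)F_\ep(u_j)+O(h^2).
\]
Here and below the remainders are in $X$, with constants depending on $\rho$ and $T$.

Let $t\in I\cap[t_m,t_{m+1}]$ with $m\le n$. Sum the last identity over $j<m$, and use \eqref{step1} on $[t_m,t]$. Together with Duhamel's formula for $\phi$, this gives
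\begin{align*}
S(-t)\phi^\ep(t)&=\psi_0-i\sum_{j<m}hS(-t_j)F_\ep(u_j)+O(h),\\
S(-t)\phi(t)&=\psi_0-i\sum_{j<m}\int_{t_j}^{t_{j+1}}S(-s)F_0(\phi(s))\,ds+O(h).
\end{align*}
Subtract, and insert $hS(-t_j)F_\ep(\phi(t_j))$ in the $j$th term. By \eqref{Fest}, the error $e(t)=\|\phi^\ep(t)-\phi(t)\|_Y$ satisfies
\[
e(t)\le C\big(h+\delta_Y(\ep)\big)+Ch\sum_{j<m}e(t_j),\qquad C=C_{\rho,T}.
\]
By induction on $m$, we get $e(t)\le C(h+\delta_Y(\ep))(1+Ch)^m$. Finally, $(1+Ch)^m\le\exp(CT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $\rho=R+1$. By \eqref{deltaX}, for small $\ep$ the first bound in \eqref{sum} gives $\|\phi^\ep-\phi\|_{L^\infty(I,X)}\le1$. So $\|u_{n+1}\|_X\le\rho$ whenever $t_{n+1}\le T$. Starting from $n=0$, induction shows that $\psi^\ep$ exists and \eqref{sum} holds on all of $[0,T]$. Now \eqref{deltaX} gives \eqref{conv}, and \eqref{delta2} gives \eqref{rate}.
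\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

Let $k=1$. We have to run the same induction using only the $L^2$ error. The next lemma converts that error into a bound in $L^4_tL^\infty$. It is the only place where dispersion in $z$ is used. We need Fujiwara's estimate \cite{Fu79,Fu80} for the smooth potential $V_1$: there is $\tau\in(0,1]$ such that
\begin{equation}\label{dispz}
\|e^{-it(\cH_z-V_2)}\|_{L^1(\R)\to L^\infty(\R)}\lesssim|t|^{-1/2},\qquad0<|t|\le\tau .
\end{equation}

\begin{lemma}\label{lem:long}
Let $0<\ep\le1$ and $I=[0,T']\subset[0,T]$. Suppose that $w\in C(I,\Sigma^1)$ solves $i\partial_tw=(\ep^{-2}\cH+\cH_z)w+g$, and that $\|w(0)\|_{\Sigma^1}+\|g\|_{L^1(I,\Sigma^1)}\le N$. Then
\[
\int_I\|w\|_\infty^4\,dt\lesssim_T\|w\|_{L^\infty(I,L^2)}^{1/4}N^{15/4}+\ep^{4/3}N^4 .
\]
\end{lemma}

\begin{proof}
Constants may depend on $T$. Note that $\|w\|_{L^\infty\Sigma^1}\lesssim N$. Let $U(t)=e^{-it\cH/\ep^2}e^{-it(\cH_z-V_2)}$. By \eqref{dispx}, \eqref{dispz} and interpolation with $L^2$,
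\[
\|U(t)\|_{L^{4/3}\to L^4}\lesssim\omega(t):=|t|^{-1/4}\,|\sin(t/2\ep^2)|^{-1/2},\qquad|t|\le\tau .
\]
For $|t|\le\pi\ep^2$ we have $\omega(t)\lesssim\ep|t|^{-3/4}$. Cutting the remaining range into intervals of length $\pi\ep^2$, we find
\[
\int_{\pi\ep^2<|t|\le\tau}\omega^{3/2}\,dt\lesssim\sum_{1\le j\le\ep^{-2}}\ep^2(j\ep^2)^{-3/8}\lesssim1 .
\]
Let $G$ be supported in a time interval of length $\tau$, and put $\gamma(t)=\|G(t)\|_{4/3}$. We apply the Hardy--Littlewood--Sobolev inequality to the first part of $\omega$ and Young's inequality to the second:
\[
\Big\|\int U(-t)G(t)\,dt\Big\|_2^2\lesssim\iint\omega(t-s)\gamma(t)\gamma(s)\,dt\,ds\lesssim\ep\|\gamma\|_{L^{8/5}}^2+\|\gamma\|_{L^{3/2}}^2 .
\]
By duality, after covering $I$ with finitely many such intervals, we obtain for all $\gamma\ge0$
\begin{equation}\label{dual}
\int_I\gamma(t)\|U(t)u\|_4\,dt\lesssim\big(\ep^{1/2}\|\gamma\|_{L^{8/5}}+\|\gamma\|_{L^{3/2}}\big)\|u\|_2 .
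\end{equation}

For $D\in\cD$, \eqref{comm} shows that $v=e^{-i\kappa t/\ep^2}Dw$ solves
\[
i\partial_tv=(\ep^{-2}\cH+\cH_z-V_2)v+e^{-i\kappa t/\ep^2}\big(Dg+[D,\cH_z]w+V_2Dw\big).
\]
The commutator is $0$, $\partial_z$ or $V'$, so the forcing term is $O(N)$ in $L^1(I,L^2)$. By Duhamel's formula and Minkowski's inequality, \eqref{dual} therefore holds with $\nabla w(t)$ in place of $U(t)u$ and $N$ in place of $\|u\|_2$. The dual of $L^{3/2}\cap L^{8/5}$ is $L^3+L^{8/3}$. So there are $a,b\ge0$ with
\[
\|\nabla w(t)\|_4\le a(t)+b(t),\qquad\|a\|_{L^3(I)}\lesssim N,\qquad\|b\|_{L^{8/3}(I)}\lesssim\ep^{1/2}N .
\]

Of the two Gagliardo--Nirenberg inequalities
\[
\|w\|_\infty^4\lesssim\|w\|_4\|\nabla w\|_4^3,\qquad\|w\|_\infty^4\lesssim\|w\|_6^{4/3}\|\nabla w\|_4^{8/3},
\]
use the first where $a\ge b$ and the second where $a<b$. Since $\|w\|_6\lesssim N$ and $\|w\|_4\le\|w\|_2^{1/4}\|w\|_6^{3/4}$, this yields
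\[
\|w\|_\infty^4\lesssim\|w\|_2^{1/4}N^{3/4}a^3+N^{4/3}b^{8/3}.
\]
Integrating over $I$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Assume the hypotheses of Proposition \ref{prop:sum}, with $\rho\ge R$ to be chosen. The function $\tilde\phi=e^{-it\cH/\ep^2}\phi$ solves the equation of Lemma \ref{lem:long} with $g=e^{-it\cH/\ep^2}F_0(\phi)$. Hence
\[
\|\tilde\phi\|_{L^4(I,L^\infty)}\le C_1(R,T).
\]
By \eqref{sum} and \eqref{delta2}, the lemma also applies to $w=\psi^\ep-\tilde\phi$, with $N\lesssim_{\rho,T}1$ and $\|w\|_{L^\infty(I,L^2)}\lesssim_{\rho,T}\ep$. So for $\ep$ small in terms of $\rho$ and $T$ we have $\|w\|_{L^4(I,L^\infty)}\le1$, and therefore $\|\psi^\ep\|_{L^4(I,L^\infty)}\le C_1+1$.

By Duhamel's formula and \eqref{prod},
\[
\|\psi^\ep(t)\|_{\Sigma^1}\lesssim_TR+\int_0^t\|\psi^\ep\|_\infty^{2\sigma}\|\psi^\ep\|_{\Sigma^1}\,ds .
\]
As $2\sigma\le4$, Gronwall's lemma gives $\|\psi^\ep\|_{L^\infty(I,\Sigma^1)}\le C_2(R,T)$, where $C_2$ does not depend on $\rho$.

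Choose $\rho=\max\{R,C_2\}$, and then $\ep_0\le\ep_\rho$ small as above. Both depend only on $R$ and $T$. For $\ep\le\ep_0$ we have shown that $\|u_{n+1}\|_{\Sigma^1}\le\rho$ whenever $t_{n+1}\le T$. By induction, $\psi^\ep$ exists and \eqref{sum} holds on $[0,T]$, and \eqref{delta2} gives \eqref{rate}. If $\sigma=1$ or $\lambda=+1$, Theorem \ref{thm:wp} provides an $R$ that depends only on $\|\psi_0\|_{\Sigma^1}$ and $T$.
\end{proof}

\section{Appendix}

The quintic solutions of \cite{K1} belong to $C_t\Sigma^1$ and have gradient in $L^3_tL^6_xL^2_z$. By \eqref{GN} they are solutions in our sense, so Proposition \ref{prop:ex} applies to them. Its proof uses the virial identity in the unconfined direction; compare \cite{Oh,K3}.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $\chi(x)=(2\pi)^{-1/2}e^{-|x|^2/4}$ and $c=\int_{\R^2}\chi^6\,dx$. Up to a factor, $\chi$ is the only radial function in the kernel of $\cH-\frac12$ on $L^2(\R^2)$. Hence $\Fav(\chi w)=c\chi|w|^4w$ for $w=w(z)$, and \eqref{lmt} contains the one-dimensional focusing quintic NLS. Let $Q>0$ be the even decaying solution of $-\frac12Q''+Q=cQ^5$. The pseudo-conformal transform of $e^{it}Q$ gives the solution
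\[
\phi(t)=\chi(x)\,(1-t)^{-1/2}\,Q\Big(\frac z{1-t}\Big)\exp\Big(\frac{i(2-z^2)}{2(1-t)}\Big),\qquad\Tmax=1 .
\]

Let $\psi$ be the solution of \eqref{ep} with $\psi(0)=\phi(0)$, and let $T^\ep$ be its lifespan. By local existence in the algebra $\Sigma^2$, uniqueness, \eqref{prod} and Gronwall's lemma, $\psi$ stays in $\Sigma^2$ on $[0,T^\ep)$. The usual conservation laws and virial computation \cite{Caz} therefore apply. Put
\[
q(t)=\big\langle(\cH-\tfrac12)\psi,\psi\big\rangle\ge0,\qquad J(t)=\|z\psi\|_2^2 .
\]
Then $q(0)=0$, and $\ep^{-2}q+\frac12\|\partial_z\psi\|_2^2-\frac13\|\psi\|_6^6$ is conserved. Since $\cH$ commutes with $z$ and $\partial_z$,
\[
J'=2\Im\langle\partial_z\psi,z\psi\rangle,\qquad J''=2\|\partial_z\psi\|_2^2-\tfrac43\|\psi\|_6^6=J''(0)-4\ep^{-2}q .
\]
By the one-dimensional virial identity, $J$, $J'$ and $J''$ agree at $t=0$ with $\|z\phi(t)\|_2^2=(1-t)^2\|zQ\|_{L^2(\R)}^2$ and its first two derivatives. Thus
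\[
0\le J(t)=(1-t)^2\|zQ\|_{L^2(\R)}^2-4\ep^{-2}\int_0^t(t-s)q(s)\,ds .
\]
If $q$ vanished for all small $t$, then $\psi(t)$ would stay in the kernel of $\cH-\frac12$. By the equation, $|\psi(0)|^4\psi(0)$ would lie there too. This is impossible, because $\chi^5$ is not a multiple of $\chi$. So the right side above would become negative as $t\to1$. We conclude that $T^\ep<1$ for every $\ep\in(0,1]$.

The scaling $\psi\mapsto\mu^{1/2}\psi(\mu^2t,x,\mu z)$ preserves \eqref{lmt} and changes $\ep$ to $\ep/\mu$ in \eqref{ep}. Apply it with $\ep=\ep_*/2$, and with $\mu\in(\frac12,1)$ such that $\mu^2>T^\ep$. The new parameter is less than $\ep_*$, and the new lifespans satisfy
\[
T^\ep/\mu^2<1<1/\mu^2=\Tmax .
\]
The rescaled data have $\Sigma^1$ norm at most some $A$ that does not depend on $\mu\in(\frac12,1)$. A translation in $z$, which preserves both equations, makes the norm equal to $A$.
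\end{proof}

\end{document}
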